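\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}

\title{A short proof of the consistency of $\ISP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wei\ss's theorem that Mitchell style iterations force $\ISP(\kappa,\lambda)$.
It uses neither embeddings nor elementary submodels, and it needs $\kappa$ to be only $\lambda$-ineffable rather than $\lambda^{<\kappa}$-ineffable.
For Mitchell's forcing this assumption is optimal for every $\lambda$.
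\end{abstract}

\section{Introduction}

By a theorem of Magidor~\cite{magidor}, $\kappa$ is supercompact exactly when, for all $\lambda\geq\kappa$, every $P_\kappa\lambda$-list has an ineffable branch.
Wei\ss~\cite{weiss} restricted this requirement to slender lists and obtained a principle $\ISP(\kappa,\lambda)$ that can hold for $\kappa=\omega_2$.
His main result~\cite[Theorem~5.4]{weiss} says that if $\kappa$ is $\lambda^{<\kappa}$-ineffable, then $\ISP(\kappa,\lambda)$ is forced by every iteration that shares four properties with Mitchell's.

Holy, L\"ucke, and Njegomir~\cite{hln} found a problem in the original argument, which has the branch run along a stationary set from the ground model, and they gave a new proof by means of small embeddings.
Jakob~\cite[Section~4]{jakob} adapted their proof to elementary submodels and to a wider class of forcings, assuming $\lambda^{<\kappa}=\lambda$.
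From a supercompact cardinal one can instead lift an ultrapower embedding, but this does not give the theorem under its stated hypothesis.
The proofs from ineffability follow a common plan.
They construct a model $M$ that contains enough small subsets of $a=M\cap\lambda$, and then use slenderness to show that the entry $d_a$ of the given list lies in the intermediate extension $V[G_{\kappa\cap a}]$.
It is for this closure of $M$ that they use $\lambda^{<\kappa}$.

We avoid constructing such a model.
If $d_a$ is not in $V[G_{\kappa\cap a}]$, then the approximation property provides a countable witness that is, and we put the witness on the list in place of $d_a$.
Every entry of the new list has a name that can be coded as a subset of its index, so the new list has an ineffable branch.
If the branch ran through the witnesses, it would be a single countable set, and slenderness applied to this one set would give a contradiction.
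So it is a branch of the original list.

Several ingredients are not new.
Coding names into a ground model list is the idea of~\cite{weiss}, and choosing a condition along with each name follows~\cite{hln}.
Listing counterexamples is a familiar way of using ineffability.
It appears in~\cite[Propositions~3.6 and~3.7]{weiss}, in~\cite[Section~4]{jakob}, and in the pull back arguments of~\cite{vw}.
Our contribution is to apply it in the generic extension, to the failure of $d_a\in V[G_{\kappa\cap a}]$.

\subsection*{Notation}

Throughout, $\kappa$ is regular and uncountable and $\lambda\geq\kappa$ is a cardinal.
We write $P_\kappa X$ for the set of subsets of $X$ of size less than $\kappa$, and $\kappa_a$ for $\kappa\cap a$.
Clubs and stationary subsets of $P_\kappa X$ are understood in the sense of Jech~\cite{jech}.
Thus the sets closed under a given function from $X^n$ to $P_\kappa X$ form a club, and $\{a\in P_\kappa\lambda\mid\kappa_a\in C\}$ is club for every club $C\subset\kappa$.
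We use the standard fact, due to Menas~\cite{menas}, that for $\lambda\subset X$ a set $S\subset P_\kappa\lambda$ is stationary if and only if $\{M\in P_\kappa X\mid M\cap\lambda\in S\}$ is stationary.

In an iteration $\langle\PP_\nu\mid\nu\leq\kappa\rangle$, a condition is identified with its restriction to its support.
So the $\PP_\nu$ form an increasing chain of complete suborders of $\PP_\kappa$, and direct limits are unions.
For a generic $G\subset\PP_\kappa$ we let $G_\nu=G\cap\PP_\nu$.

\section{Lists and ineffable branches}

\begin{definition}
Let $B\subset P_\kappa\lambda$.
A \emph{$B$-list} is a sequence $\langle d_a\mid a\in B\rangle$ with $d_a\subset a$ for all $a\in B$.
A set $d\subset\lambda$ is an \emph{ineffable branch} of this list if $\{a\in B\mid d_a=d\cap a\}$ is stationary in $P_\kappa\lambda$.
The cardinal $\kappa$ is \emph{$\lambda$-ineffable} if all $P_\kappa\lambda$-lists have ineffable branches.
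\end{definition}

\begin{definition}[Wei\ss]
A $P_\kappa\lambda$-list $\langle d_a\mid a\in P_\kappa\lambda\rangle$ is \emph{slender} if, for all large enough $\theta$, club many $M\in P_\kappa H_\theta$ satisfy
\[
d_{M\cap\lambda}\cap b\in M\quad\text{for every countable $b\subset\lambda$ with $b\in M$.}
\]
$\ISP(\kappa,\lambda)$ is the statement that all slender $P_\kappa\lambda$-lists have ineffable branches.
\end{definition}

\begin{remark}\label{down}
If $\kappa$ is $\lambda'$-ineffable for some $\lambda'\geq\lambda$, then it is $\lambda$-ineffable.
For if $d$ is an ineffable branch of $\langle d_{a\cap\lambda}\mid a\in P_\kappa\lambda'\rangle$, then $d\cap\lambda$ is an ineffable branch of $\langle d_a\mid a\in P_\kappa\lambda\rangle$.
\end{remark}

The following lemma is well known, compare~\cite[Proposition~3.6]{weiss}.

\begin{lemma}\label{inacc}
Suppose $\kappa$ is $\lambda$-ineffable, and let
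\[
A=\{a\in P_\kappa\lambda\mid\kappa_a\text{ is an inaccessible cardinal}\}.
\]
Then $\kappa$ is inaccessible and every $A$-list has an ineffable branch.
\end{lemma}

\begin{proof}
Suppose some $\mu<\kappa$ has pairwise distinct subsets $y_\xi$, $\xi<\kappa$.
Take a list with $d_a=y_{\kappa_a}$ whenever $\kappa_a$ is an ordinal above $\mu$.
An ineffable branch $d$ satisfies $d\cap\mu=y_\xi$ for unboundedly many $\xi<\kappa$, which is absurd.
So $\kappa$ is inaccessible.

Given an $A$-list, extend it to a $P_\kappa\lambda$-list such that $d_a$ is cofinal in $\kappa_a$ and of order type less than $\kappa_a$ whenever $\kappa_a$ is a singular cardinal.
Let $d_a=d\cap a$ for all $a$ in a stationary set $S$.
We may assume that $\kappa_a$ is an uncountable strong limit cardinal for all $a\in S$.
If $S\setminus A$ were stationary, then $\sup(d\cap\eta)=\eta>\otp(d\cap\eta)$ for stationarily many $\eta<\kappa$.
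But then $d\cap\kappa$ is unbounded in $\kappa$, so $\otp(d\cap\eta)=\eta$ for club many $\eta<\kappa$, a contradiction.
Hence $S\cap A$ is stationary.
\end{proof}

\section{Consistency results}

\begin{definition}[Hamkins~\cite{hamkins}]
Let $V\subset W$ be transitive models of $\mathsf{ZFC}$.
The pair $(V,W)$ has the \emph{$\mu$-covering property} if every subset of $V$ that lies in $W$ and has size less than $\mu$ there is contained in a set of $V$ that has size less than $\mu$ in $V$.
It has the \emph{$\mu$-approximation property} if for every $d\in W\setminus V$ with $d\subset V$ there is a $z\in V$, of size less than $\mu$ in $V$, such that $d\cap z\notin V$.
\end{definition}

We need two standard consequences of the chain condition.

\begin{lemma}\label{cc}
Let $\PP$ be $\kappa$-cc.
\begin{enumerate}
\item[(1)] If $p$ forces that $\dot C$ is club in $P_\kappa\lambda$, then $V$ contains a club $C\subset P_\kappa\lambda$ with $p\Vdash C\subset\dot C$.
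\item[(2)] If $\PP$ is the direct limit of $\langle\PP_\nu\mid\nu<\kappa\rangle$ and $G\subset\PP$ is generic, then every $y\in(P_\kappa\lambda)^{V[G]}$ lies in $V[G_\nu]$ for some $\nu<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the $\kappa$-cc, every name for an element of $P_\kappa\lambda$ is forced to be a subset of some fixed element of $(P_\kappa\lambda)^V$.

(1) The set $C=\{a\in P_\kappa\lambda\mid p\Vdash a\in\dot C\}$ is closed.
Given $a_0\in P_\kappa\lambda$, choose $a_{n+1}\in P_\kappa\lambda$ recursively so that $p\Vdash\exists c\in\dot C\ (a_n\subset c\subset a_{n+1})$.
Then $a_0\subset\bigcup_n a_n\in C$.

(2) Let $\dot y$ be a name for $y$, and let $y\subset c\in(P_\kappa\lambda)^V$.
In $V$, choose for each $\alpha\in c$ a maximal antichain deciding $\alpha\in\dot y$.
The union of these antichains has size less than $\kappa$, so it is contained in some $\PP_\nu$ with $\nu<\kappa$.
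Then $y$ can be read off from $G_\nu$.
\end{proof}

\begin{theorem}\label{main}
Suppose $\kappa$ is $\lambda$-ineffable and $\langle\PP_\nu\mid\nu\leq\kappa\rangle$ is an iteration such that
\begin{enumerate}
\item[(a)] $\PP_\kappa$ is $\kappa$-cc and preserves $\omega_1$, and $|\PP_\nu|<\kappa$ for all $\nu<\kappa$,
\item[(b)] $\PP_\eta$ is a direct limit for every inaccessible $\eta\leq\kappa$,
\item[(c)] $(V[G_\eta],V[G])$ has the $\omega_1$-approximation property for every inaccessible $\eta<\kappa$ and every generic $G\subset\PP_\kappa$.
\end{enumerate}
Then $\PP_\kappa$ forces $\ISP(\kappa,\lambda)$.
\end{theorem}

\begin{proof}
Let $A$ be the set from Lemma~\ref{inacc}, as computed in $V$.

\begin{claim}\label{early}
The following holds in every extension $V[G]$ by $\PP_\kappa$.
If $\langle x_a\mid a\in A\rangle$ is an $A$-list with $x_a\in V[G_{\kappa_a}]$ for all $a\in A$, then it has an ineffable branch.
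\end{claim}

\begin{proof}[Proof of the claim]
As $|\PP_\kappa|\leq\kappa$, there is an injection $\pi:\PP_\kappa\times\lambda\to\lambda$ in $V$.
We use it to read each $e\subset\lambda$ as a name, with value
\[
e^G=\{\alpha<\lambda\mid\exists q\in G\ \ \pi(q,\alpha)\in e\}.
\]
For every $e\subset\lambda$ we have in $V[G]$ that
\begin{equation}\label{commute}
(e\cap a)^G=e^G\cap a\quad\text{for club many $a\in P_\kappa\lambda$.}
\end{equation}
Indeed, it suffices that $a$ be closed under $\pi(q,\alpha)\mapsto\alpha$ and under a map sending each $\alpha\in e^G$ to some $\pi(q,\alpha)\in e$ with $q\in G$.

In $V$, let $C_0$ be the set of $a\in P_\kappa\lambda$ such that $\pi''(\PP_\nu\times a)\subset a$ for all $\nu\in\kappa\cap a$.
It is club by~(a).
If $a\in A\cap C_0$, then $\pi''(\PP_{\kappa_a}\times a)\subset a$ by~(b).
So every $x\subset a$ in $V[G_{\kappa_a}]$ equals $e^G$ for some $e\subset a$ in $V$: take a $\PP_{\kappa_a}$-name $\dot x$ for $x$ and let
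\[
e=\{\pi(q,\alpha)\mid q\in\PP_{\kappa_a},\ \alpha\in a,\ q\Vdash_{\PP_{\kappa_a}}\alpha\in\dot x\}.
\]

Now suppose $p$ forces that $\langle\dot x_a\mid a\in A\rangle$ is a counterexample to the claim, and work in $V$.
For each $a\in A\cap C_0$ choose $p_a\leq p$ and $e_a\subset a$ such that
\[
p_a\Vdash\dot x_a=(e_a)^{\dot G},
\]
and let $e_a=\emptyset$ for the other $a\in A$.
By Lemma~\ref{inacc}, $\langle e_a\mid a\in A\rangle$ has an ineffable branch $e$.
The condition $p$ forces that $e^{\dot G}$ is not an ineffable branch of $\langle\dot x_a\mid a\in A\rangle$.
So by~\eqref{commute} and Lemma~\ref{cc}(1) there is a club $C_1$ in $V$ such that for all $a\in A\cap C_1$
\[
p\Vdash(e\cap a)^{\dot G}=e^{\dot G}\cap a\neq\dot x_a.
\]
Pick $a\in A\cap C_0\cap C_1$ with $e_a=e\cap a$.
Then $p_a$ forces both $\dot x_a=(e_a)^{\dot G}$ and its negation, a contradiction.
\end{proof}

Work in $V[G]$, and let $\langle d_a\mid a\in P_\kappa\lambda\rangle$ be slender.
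Call $a\in A$ \emph{late} if $d_a\notin V[G_{\kappa_a}]$.
If $a\in A$ is not late, let $x_a=d_a$.
If $a$ is late, then~(c) gives a countable $z\in V[G_{\kappa_a}]$ with $d_a\cap z\notin V[G_{\kappa_a}]$, and we let $x_a=z\cap a$.
Thus
\begin{equation}\label{witness}
\text{if $a$ is late, then $x_a$ is countable and $d_a\cap x_a\notin V[G_{\kappa_a}]$.}
\end{equation}
In both cases $x_a\in V[G_{\kappa_a}]$.
By Claim~\ref{early} there are $x\subset\lambda$ and a stationary $S\subset A$ such that $x_a=x\cap a$ for all $a\in S$.

\begin{claim}\label{late}
The set $T$ of late elements of $S$ is not stationary.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose it is.
Then $x$ is countable.
For since $\omega_1<\kappa$, a subset of $x$ of size $\omega_1$ would be contained in some $a\in T$, and hence in the countable set $x_a$.

By Lemma~\ref{cc}(2), choose for each $y\subset x$ an ordinal $\rho(y)<\kappa$ with $y\in V[G_{\rho(y)}]$.
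Let $\theta$ be large enough.
By slenderness, club many $M\in P_\kappa H_\theta$ are closed under $\rho$ and satisfy $x\in M$ and $d_{M\cap\lambda}\cap x\in M$.
As $T$ is stationary, there is such an $M$ with $a=M\cap\lambda\in T$.
Then $\rho(d_a\cap x)\in M\cap\kappa=\kappa_a$, and so
\[
d_a\cap x_a=d_a\cap x\in V[G_{\kappa_a}],
\]
contradicting~\eqref{witness}.
\end{proof}

Hence $S\setminus T$ is stationary, and $d_a=x_a=x\cap a$ for all $a\in S\setminus T$.
So $x$ is an ineffable branch of $\langle d_a\mid a\in P_\kappa\lambda\rangle$.
\end{proof}

The theorem of Wei\ss\ is a special case.

\begin{corollary}\label{original}
Let $\tau<\kappa$ be regular and uncountable.
Let $\langle\PP_\nu\mid\nu\leq\kappa\rangle$ be an iteration such that, for each inaccessible $\eta\leq\kappa$ and each generic $G\subset\PP_\kappa$,
\begin{enumerate}
\item[(i)] $\PP_\eta$ is a direct limit and is $\eta$-cc,
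\item[(ii)] $(V[G_\eta],V[G])$ has the $\omega_1$-approximation property,
\item[(iii)] each $\PP_\nu$ with $\nu<\eta$ is definable in $H_\eta$ from $\tau$ and $\nu$,
\item[(iv)] $(V,V[G_\eta])$ has the $\omega_1$-covering property.
\end{enumerate}
If $\kappa$ is $\lambda^{<\kappa}$-ineffable, or just $\lambda$-ineffable, then $\PP_\kappa$ forces $\ISP(\kappa,\lambda)$.
\end{corollary}

\begin{proof}
By Remark~\ref{down}, $\kappa$ is $\lambda$-ineffable in either case.
By Lemma~\ref{inacc} it is an inaccessible limit of inaccessibles.
For $\nu<\kappa$, condition~(iii) at an inaccessible $\eta<\kappa$ above $\nu$ and $\tau$ gives $|\PP_\nu|\leq\eta<\kappa$.
Condition~(iv) at $\kappa$ implies that $\omega_1$ is preserved.
The remaining hypotheses of Theorem~\ref{main} are contained in~(i) and~(ii).
\end{proof}

As in~\cite{weiss}, the passage to successor cardinals uses Mitchell's forcing~\cite{mitchell} as presented by Krueger~\cite{krueger}.
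We quote the formulation of~\cite[Theorem~5.2]{weiss}.

\begin{theorem}[Mitchell]\label{mitchell}
For every inaccessible $\kappa$ and every regular uncountable $\tau<\kappa$, some iteration satisfying \textup{(i)--(iv)} preserves the cardinals up to $\tau$, forces $\kappa=\tau^+$, and is such that $(V,V[G])$ has the $\omega_1$-approximation property.
\end{theorem}

\begin{corollary}
If $\kappa$ is $\lambda$-ineffable and $\tau<\kappa$ is regular and uncountable, then $\kappa=\tau^+$ and $\ISP(\tau^+,\lambda)$ hold in a forcing extension.
In particular, $\ISP(\omega_2,\omega_2)$ is consistent relative to an ineffable cardinal, and ``$\ISP(\omega_2,\lambda)$ for all $\lambda\geq\omega_2$'' is consistent relative to a supercompact cardinal.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{original} to the iteration of Theorem~\ref{mitchell}, which does not depend on $\lambda$.
An ineffable $\kappa$ is $\kappa$-ineffable because $\kappa$ is club in $P_\kappa\kappa$, and a supercompact $\kappa$ is $\lambda$-ineffable for all $\lambda\geq\kappa$ by~\cite{magidor}.
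\end{proof}

Wei\ss\ observed that his hypothesis is optimal for this forcing when $\cf\lambda\geq\kappa$.
For $\cf\lambda<\kappa$ a gap remained, since by a result of Abe~\cite{abe} $\lambda$-ineffability does not provably imply $\lambda^{<\kappa}$-ineffability.
Theorem~\ref{main} closes it.

\begin{corollary}
Let $\kappa$ be inaccessible and let $\PP_\kappa$ be as in Theorem~\ref{mitchell}.
For every $\lambda\geq\kappa$, the forcing $\PP_\kappa$ forces $\ISP(\kappa,\lambda)$ if and only if $\kappa$ is $\lambda$-ineffable.
\end{corollary}

\begin{proof}
One direction is Corollary~\ref{original}.
The other is known.
By~\cite[Theorem~5.7 and Proposition~2.2]{weiss}, see also~\cite{vw}, if $\kappa$ is inaccessible in $V$, the pair $(V,W)$ has the $\kappa$-covering and $\omega_1$-approximation properties, and $\ISP(\kappa,\lambda)$ holds in $W$, then $\kappa$ is $\lambda$-ineffable in $V$.
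This applies to $W=V[G]$, as $\PP_\kappa$ is $\kappa$-cc.
\end{proof}

\section{Conclusion}

The two claims in the proof of Theorem~\ref{main} use different hypotheses.
Claim~\ref{early} needs neither slenderness nor the approximation property, and it holds for the L\'evy collapse as well.
The rest of the proof uses the large cardinal only through that claim.

Countability plays no special role either.
Let $\mu<\kappa$ be regular and uncountable, and replace $\omega_1$ by $\mu$ in~(a) and~(c).
With ``countable'' read as ``of size less than $\mu$,'' the same proof gives an ineffable branch for every list that is slender with respect to all $b\in M\cap P_\mu\lambda$.
The argument does use that the forcing is the union of a $\kappa$-chain of small complete suborders, so it does not replace the criterion of~\cite{jakob} for larger forcings.

\begin{thebibliography}{99}

\bibitem{abe} Y.~Abe, Notes on subtlety and ineffability in $P_\kappa\lambda$, Arch. Math. Logic 44 (2005), 619--631.

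\bibitem{hamkins} J.~D.~Hamkins, Extensions with the approximation and cover properties have no new large cardinals, Fund. Math. 180 (2003), 257--277.

\bibitem{hln} P.~Holy, P.~L\"ucke, A.~Njegomir, Small embedding characterizations for large cardinals, Ann. Pure Appl. Logic 170 (2019), 251--271. arXiv:1708.06103.

\bibitem{jakob} H.~Jakob, Slender trees and the approximation property, arXiv:2401.13446.

\bibitem{jech} T.~Jech, Some combinatorial problems concerning uncountable cardinals, Ann. Math. Logic 5 (1973), 165--198.

\bibitem{krueger} J.~Krueger, A general Mitchell style iteration, Math. Log. Q. 54 (2008), 641--651.

\bibitem{magidor} M.~Magidor, Combinatorial characterization of supercompact cardinals, Proc. Amer. Math. Soc. 42 (1974), 279--285.

\bibitem{menas} T.~K.~Menas, On strong compactness and supercompactness, Ann. Math. Logic 7 (1974/75), 327--359.

\bibitem{mitchell} W.~Mitchell, Aronszajn trees and the independence of the transfer property, Ann. Math. Logic 5 (1972/73), 21--46.

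\bibitem{vw} M.~Viale, C.~Wei\ss, On the consistency strength of the proper forcing axiom, Adv. Math. 228 (2011), 2672--2687. arXiv:1012.2046.

\bibitem{weiss} C.~Wei\ss, The combinatorial essence of supercompactness, Ann. Pure Appl. Logic 163 (2012), 1710--1717. Numbering as in arXiv:1012.2040.

\end{thebibliography}

\end{document}
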